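# Exact synthetic Unruh effect in two and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quench from uniform to linearly growing tunneling lets a lattice Dirac sea imitate the vacuum seen by an accelerated observer. The resulting state is exactly thermal in certain chains, while in higher dimensions only approximate thermality has been established. We obtain three results for every spatial dimension $d\ge2$. (1) We construct a lattice of massless Dirac fermions, with exponentially decaying tunneling, whose vacuum in each wedge is exactly the Gibbs state of its Rindler Hamiltonian at the Unruh temperature. (2) We prove that the exponential tails are unavoidable: no finite-range free-fermion lattice with point nodes has this property. (3) We compute the detector response exactly and prove Takagi's inversion of statistics. At a distance $x$ from the horizon, the inversion holds for energy resolutions much coarser than $1/\ln x$ and fails below that scale. We also give a nearest-neighbor driving scheme that closely approximates the exact lattice.

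## I. Introduction

In relativistic field theory, the thermal character of the vacuum is an exact statement. A uniformly accelerated observer registers a temperature proportional to the acceleration [1], because the vacuum restricted to a wedge is a Gibbs state of the boost generator [2]. The spectrum of the thermal noise depends on dimension. Takagi showed that a massless Dirac field produces a Fermi-Dirac factor in odd spatial dimensions and a Bose-Einstein factor in even ones [3].

Rodríguez-Laguna, Tarruell, Lewenstein and Celi proposed to observe both effects by quenching the tunneling of fermions in a $\pi$-flux optical lattice [4]. Their evidence was numerical: after coarse-graining, the response resembled the expected distributions in 1D and 2D. The proposal was extended to mean-field interactions [5], and related quenches were analyzed in the continuum [6] and in strained graphene [7].

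Mertens *et al.* stressed that the quench is thermal only if the final Hamiltonian is proportional to the entanglement Hamiltonian [8]. Corner transfer matrices show that this happens in integrable chains [9]. Eisler proved it for uniform, dimerized and staggered hopping chains, with a gap-dependent temperature [10]. In two dimensions the linearly weighted Hamiltonian has served as an approximate ansatz [11]. Recently, Chikazawa and Terashima found for a lattice scalar field that exact thermality is lost, although distant detectors still respond thermally [12].

In this work we determine how local an exact Unruh simulator of free fermions can be in $d\geq2$. Exponentially decaying tunneling suffices (Theorem 1), and finite-range tunneling never does (Theorem 2). We then prove the inversion of statistics on the lattice and find the resolution at which it holds (Theorem 3).

Which ingredients are borrowed? The solution of a single chain is Eisler's [10], and the reduction of a half-space problem to chains is standard [13]. The link between lattice boosts and elliptic functions is familiar in integrable models [14]. One step of Theorem 2 adapts an analyticity argument from modular theory [15]. To our knowledge, the three theorems are new.

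Section II reviews the quench, and Sec. III introduces our lattice. Section IV presents the results and an implementation, and Sec. V concludes. The longer proofs are in the appendices.

## II. Review of the Rindler quench and lattice thermalization

### A. Minkowski and Rindler Hamiltonians

We set $\hbar$, $k_B$ and the lattice spacing to one, and work with single-particle operators on an infinite lattice. The coordinate normal to the horizon is $x\in\mathbb Z+\frac12$, with position operator $X$. The shift $x\to x+1$ is $U$. The projectors on $x>0$ and $x<0$ are $\Pi$ and $\Pi'$.

Let $H_M$ be a translation-invariant Hamiltonian, and $P_\pm$ the projectors on its positive and negative energies. The Minkowski vacuum fills $P_-$. The quench of Ref. [4] multiplies each amplitude by the coordinate of the midpoint of its link:

$$H_R=\tfrac12(XH_M+H_MX).\tag{1}$$

For unit Fermi velocity, the proper time at $x$ is $xt$. The Unruh temperature $1/2\pi x$ therefore corresponds to inverse temperature $\beta=2\pi$ with respect to $H_R$.

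### B. The thermalization condition

The reduced state of a wedge is Gaussian, so it is fixed by its correlation matrix [16]. Put $f(\omega)=(1+e^{\beta\omega})^{-1}$. We call the Unruh effect *exact* if $H_R$ commutes with $\Pi$ and

$$\Pi P_-\Pi=\Pi f(H_R),\qquad \Pi'P_-\Pi'=\Pi' f(-H_R).\tag{2}$$

The sign in the second equation appears because the boost runs backwards in the left wedge. It disappears if the links are weighted by $|x|$. These conditions are equivalent to

$$\{\operatorname{sgn}X,\operatorname{sgn}H_M\}=2\tanh(\beta H_R/2).\tag{3}$$

The left side commutes with both sign operators, and $\tanh$ is injective. Hence (3) implies that $H_R$ commutes with $\Pi$ and with $P_\pm$.

### C. The detector response

One-particle spectroscopy at a site $\mathbf r$ in layer $x>0$ measures the Wightman function [4]

$$G_x(\omega)=\int dt\,e^{-i\omega t}\langle c_{\mathbf r}^\dagger(t)c_{\mathbf r}(0)\rangle=2\pi\langle \mathbf r|P_-\,\delta(\omega-H_R)|\mathbf r\rangle .\tag{4}$$

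The proper frequency is $\omega/x$.

## III. Dirac fermions in a dressed Rindler lattice

### A. The Hamiltonian

Let $C=(U+U^\dagger)/2$, and let $S$ multiply by $S_x=(-1)^{x-1/2}$. Let $C_i$ and $S_i=(-1)^{x_i}$ be the analogous operators in the transverse directions. We take

$$H_M=v(H_\perp)\,C+S\,H_\perp,\qquad H_\perp=\sum_{i=2}^dS_2\cdots S_{i-1}C_i .\tag{5}$$

The function $v$ dresses the tunneling between neighboring layers. We call it *admissible* if it is smooth, even and positive on the spectrum of $H_\perp$, with $v(0)=1$. Since

$$H_M^2=v^2\cos^2k+\sum_{i\ge2}\cos^2k_i,$$

every admissible $v$ gives isotropic Dirac cones of unit velocity. The links crossing $x=0$ have zero weight in (1), so the wedges decouple.

For $v=1$ we recover the nearest-neighbor $\pi$-flux lattice. In $d=2$ it is gauge equivalent to the model of Ref. [4], with $t_0=t_0'=1/2$.

### B. Reduction to massive chains

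The operator $H_\perp$ commutes with $X$, $C$ and $S$. Its spectrum is $|m|\le\sqrt{d-1}$. Its local density of states $n(m)$ is even, because each layer is bipartite. Expanding around the $2^{d-1}$ zeros of $\sum_{i\ge2}\cos^2k_i$ gives

$$n(m)=n_d|m|^{d-2}[1+o(1)],\qquad n_d=\frac{\pi^{-(d-1)/2}}{\Gamma(\frac{d-1}2)}.\tag{6}$$

Each $m$ labels a chain with a staggered mass. We write AGM for the arithmetic-geometric mean.

**Lemma 1** (Eisler [10]). *For the chain $H_M=vC+mS$, with $v>0$ and $m\ne0$, Eq. (3) holds with*

$$\beta(m)=\int_0^{2\pi}\frac{du}{\sqrt{v^2+m^2\sin^2u}}=\frac{2\pi}{\mathrm{AGM}(v,\sqrt{v^2+m^2})}.\tag{7}$$

*In each wedge $H_R$ has the simple eigenvalues*

$$\omega_j=\frac{2\pi}{L}\Big(j+\tfrac14\operatorname{sgn}m\Big),\quad j\in\mathbb Z,\qquad L=\int_0^\pi\frac{dk}{\sqrt{v^2\cos^2k+m^2}}.\tag{8}$$

Appendix A gives a short independent proof, along with the mode amplitudes that we need. For admissible $v$, the elliptic integral obeys $L=2\ln(4/|m|)+o(1)$ as $m\to0$.

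## IV. Simulating the exact Unruh effect

### A. Strategy

Different transverse modes generally have different temperatures. We choose the dressing so that they all agree.

**Theorem 1.** *Let $d\ge2$.*

*(i) For every admissible $v$,*

$$\{\operatorname{sgn}X,\operatorname{sgn}H_M\}=2\tanh[\beta(H_\perp)H_R/2].$$

*(ii) The equation*

$$\mathrm{AGM}\big(v_*,\sqrt{v_*^2+m^2}\big)=1\tag{9}$$

*defines a unique admissible function $v_*(m)$. The matrix elements of $v_*(H_\perp)$ decay exponentially with distance. For $v=v_*$ the Unruh effect is exact, with $\beta=2\pi$.*

*(iii) For every large $\ell$ there is a dressing of range $\ell$ for which the two sides of (3), with $\beta=2\pi$, differ by $O(e^{-c\ell})$ in operator norm, where $c>0$.*

*Proof.* Part (i) follows from Lemma 1 and the spectral theorem for $H_\perp$, since $m=0$ has measure zero.

The integral in (7) is analytic in $(v,m^2)$ for $v>0$. It has a negative $v$ derivative and decreases from $\infty$ to $0$. By the implicit function theorem, (9) has a unique positive solution, which is real analytic in $m^2$ and has $v_*(0)=1$. The Chebyshev coefficients of $v_*$ on the spectrum of $H_\perp$ therefore decay geometrically. A polynomial of degree $\ell$ in $H_\perp$ has range $\ell$, which proves (ii).

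For (iii), truncate the Chebyshev series and adjust the constant term so that $v(0)=1$. Then $\beta(m)-2\pi=O(e^{-c\ell})$ uniformly in $m$. The claim follows from (i), because $u\,\partial_u\tanh u$ is bounded. ∎

For the original lattice, $v=1$, the state in each wedge is stationary, as argued in Ref. [4], but it has no single temperature. Its modes have $T/T_U=\mathrm{AGM}(1,\sqrt{1+m^2})$. This ratio ranges from 1 to 1.198 in two dimensions, and to 1.341 in three.

The dressing $v_*$ removes this spread. The lattice remains bipartite, so its local density of states is even, and (2) gives

$$G_x(\omega)=e^{-2\pi\omega}\,G_x(-\omega).\tag{10}$$

This detailed balance holds at all frequencies and at every site of the wedge, including the layer next to the horizon.

### B. Necessity of infinite-range tunneling

One might hope to achieve the same with another lattice, more orbitals, or a better discretization of the boost. We now exclude all of these.

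Consider any number $N$ of orbitals per unit cell, with $X$ labeling the cells. Allow the more general Rindler Hamiltonian

$$H_R=\tfrac12(XH_M+H_MX)+B+V.\tag{11}$$

Here $B$ is Hermitian, translation invariant and of finite range. The term $V$ is Hermitian, of finite range, invariant along the horizon, and supported in finitely many layers. Thus $B$ accounts for operator ordering and orbital positions, and $V$ for local changes at the horizon.

**Theorem 2.** *Let $d\ge2$. Let $H_M$ be translation invariant and of finite range, and suppose that $\det H_M(\mathbf k)$ vanishes on a nonempty finite subset of the Brillouin zone. Then (3) fails for every $\beta>0$ and every choice of $B$ and $V$.*

The theorem covers staggered, honeycomb, massless Wilson and Weyl lattices, with the horizon along any lattice plane. The restriction on dimension is needed, because the uniform chain is exactly thermal [10]. The restriction on range is needed by Theorem 1.

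The proof is in Appendix C. Thermality forces the momentum of each band to be described by an elliptic function of Rindler time, with imaginary period $i\beta$. For finite-range couplings, fixing this period leaves only countably many possibilities for the real period. But the real period varies continuously with transverse momentum and diverges at a node.

### C. Measurement of the Wightman function

Appendix A yields the response for every admissible dressing:

$$G_x(\omega)=\int dm\,n(m)\,\frac{4|m|}{L}\,e^{-\beta\omega/2}\Big[|I|^2-S_x\operatorname{sgn}(m)\operatorname{Im}I^2\Big]\sum_j\delta(\omega-\omega_j).\tag{12}$$

Here $\beta$, $L$ and $\omega_j$ are those of Lemma 1, and

$$I=\frac12\int_{-\infty}^\infty d\lambda\;\vartheta'(\lambda)\,e^{\lambda/2-i\omega\vartheta(\lambda)-xs(\lambda)},\tag{13}$$

$$\vartheta(\lambda)=\int_0^\lambda\frac{d\lambda'}{\sqrt{v^2+m^2\cosh^2\lambda'}},\qquad v\sinh s(\lambda)=|m|\cosh\lambda .$$

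Let $\bar G_x(\omega;\Delta)$ be the average of $G_x$ over $[\omega-\Delta,\omega+\Delta]$.

**Theorem 3.** *Let $d\ge2$ and let $v$ be admissible. Let $x\to\infty$ with $\Delta=\Delta(x)\to0$.*

*(i) If $\Delta\ln x\to\infty$, then for every $\omega$*

$$x^d\,\bar G_x(\omega;\Delta)\longrightarrow F_d(\omega)=\frac{e^{-\pi\omega}\,|\Gamma(\frac d2+i\omega)|^2}{\pi^{d/2}\,\Gamma(\frac d2)} .\tag{14}$$

*(ii) If $\Delta\ln x\le c$ for some $c<\pi/4$, then $x^d\bar G_x(0;\Delta)\to0$, although $F_d(0)>0$.*

The proof is in Appendix B. The function $F_d$ is Takagi's spectrum [3]. In particular,

$$F_2=\frac{2\omega}{e^{2\pi\omega}-1},\qquad F_3=\frac4\pi\,\frac{\omega^2+1/4}{e^{2\pi\omega}+1}.$$

In general $F_d$ is a polynomial divided by $e^{2\pi\omega}-(-1)^d$. Taking $v=1$ and $d=2$ proves the inversion of statistics reported numerically in Ref. [4].

Part (ii) shows that coarse-graining is required even in an infinite lattice, since the resolved spectrum has a hole around $\omega=0$. The inverse width of the hole is of order $\ln x$. This is the time scale on which signals return from the cutoff at the horizon, as observed for a scalar chain in Ref. [12]. Detailed balance, Eq. (10), has no such limitation.

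### D. Experimental implementation

Nearest-neighbor couplings can approximate $v_*$ closely. Expanding (7) and solving (9) gives

$$v_*(m)=1-\frac{m^2}4+\frac{m^4}{64}+\frac{m^6}{256}+O(m^8).$$

The first three terms agree with those of the Bessel function $J_0(m)$.

Take the original lattice in two or three dimensions. Before and after the quench, add the spatially uniform modulation of the transverse tunneling

$$H_{\rm drive}(t)=\tfrac12\Omega\cos(\Omega t)\,SH_\perp .\tag{15}$$

Pass to the frame rotating with $\exp[-\frac i2\sin(\Omega t)SH_\perp]$. This leaves $X$ and $SH_\perp$ unchanged. Since $C$ anticommutes with $S$, it becomes $C\,e^{-i\sin(\Omega t)SH_\perp}$, whose time average is $J_0(H_\perp)C$.

To leading order in the high-frequency expansion [17], which requires $\Omega$ to be much larger than all static tunneling rates, we obtain (5) and (1) with $v=J_0$. Equation (7) then gives

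$$T/T_U=1-\frac{5m^6}{1152}+O(m^8),$$

compared with $1+m^2/4+O(m^4)$ without the drive. At the edge of the 2D transverse band, $m=1$, the temperature error of the effective Hamiltonian is 0.3% instead of 20%.

## V. Conclusions and further work

The synthetic Unruh effect for Dirac fermions can be made exact in every dimension. For $d\ge2$ this requires tunneling of infinite range, and exponential decay suffices. Takagi's inversion holds on the lattice down to a resolution of order $1/\ln x$.

Our theorems concern free fermions on an infinite lattice, prepared in their ground state. The driving scheme is a high-frequency approximation, and we have not bounded its corrections or those due to finite size. It remains open whether interactions, or Hamiltonians outside the class (11), can evade Theorem 2.

## Appendix A: Eigenstates of the Rindler Hamiltonian in a massive chain

### 1. Proof of Lemma 1

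Conjugation by $S$ maps $(H_M,H_R)$ at mass $m$ to $(-H_M,-H_R)$ at mass $-m$, and preserves (3). We may therefore take $m>0$.

Write $\psi(k)=\sum_x\psi_xe^{ikx}$ and $\Psi=(\psi,S\psi)^T$. Then

$$\Psi(k+\pi)=i\sigma_1\Psi(k),\qquad \|\psi\|^2=\int_0^\pi\frac{dk}{2\pi}|\Psi|^2,$$

$$X=-i\partial_k,\qquad H_M=v\cos k\,\sigma_3+m\sigma_1 .$$

Put $E=\sqrt{v^2\cos^2k+m^2}$ and $r_\pm=\sqrt{E\pm v\cos k}$. The eigenvectors with energies $\pm E$ are

$$u_+=\frac{(r_+,r_-)^T}{\sqrt{2E}},\qquad u_-=\frac{(-r_-,r_+)^T}{\sqrt{2E}}.$$

They satisfy $u_\pm(k+\pi)=\pm\sigma_1u_\pm(k)$. Writing $\Psi=g_+u_++g_-u_-$, we get $g_\pm(k+\pi)=\pm ig_\pm(k)$.

The $u_\pm$ are real, so the connection term in $X$ is off-diagonal and anticommutes with $H_M$. Hence $H_R$ commutes with $P_\pm$ and acts on $g_\pm$ as $\pm\sqrt E(-i\partial_k)\sqrt E$. Its eigenfunctions are

$$g_\pm=A_\pm E^{-1/2}e^{\pm i\omega\theta},\qquad \theta(k)=\int_{\pi/2}^k\frac{dk'}{E}.$$

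For both signs the boundary condition is $e^{i\omega L}=i$. This gives (8), with a two-dimensional eigenspace for each $j$, and these eigenspaces are complete. The general eigenvector is

$$\psi(k)=\frac{A_+r_+e^{i\omega\theta}-A_-r_-e^{-i\omega\theta}}{\sqrt2\,E}.\tag{A1}$$

If $\psi$ is supported on $x>0$, then $\psi(k)$ is holomorphic for $\operatorname{Im}k>0$. Continue (A1) along $k=\pi/2+is$ up to the point where $v\sinh s=m$. On this segment $|r_\pm|^2=m$. At its end $E=0$, and the substitution $v\sinh s=m\sin u$ gives

$$\theta=i\int_0^{\pi/2}\frac{du}{\sqrt{v^2+m^2\sin^2u}}=\frac{i\beta}4 .$$

The numerator of (A1) must vanish there. This is a nontrivial linear condition on $A_\pm$, and it implies $|A_-|^2=e^{-\beta\omega}|A_+|^2$. For support on $x<0$, continuing downwards gives $|A_-|^2=e^{\beta\omega}|A_+|^2$.

Each eigenspace is invariant under $\Pi$, so it contains exactly one state in each wedge. Their occupations $|A_-|^2/(|A_+|^2+|A_-|^2)$ are $f(\omega)$ and $f(-\omega)$. The operators $\Pi P_-\Pi$ and $\Pi'P_-\Pi'$ commute with $H_R$ and are therefore diagonal in this basis. This proves (2). ∎

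### 2. Mode amplitudes

Let $\varphi_j$ be the normalized occupied eigenvector, with $A_+=0$ and $A_-=\sqrt{2\pi/L}$. The site $x$ corresponds to $\Psi=e^{ikx}(1,S_x)^T$.

Put $k=\pi/2+p$ and $v\sin p=m\sinh\eta$. Then $E=m\cosh\eta$ and $r_\pm=\sqrt m\,e^{\mp\eta/2}$. Up to a phase,

$$\varphi_j(x)=\sqrt{\frac m{4\pi L}}\int_{-\pi/2}^{\pi/2}\frac{dp}{E}\,\big(e^{\eta/2}-S_xe^{-\eta/2}\big)e^{-i\omega_j\theta-ipx}.$$

For $x>0$, push the contour into the lower half-plane. The integrand has period $\pi$, so the vertical sides cancel, and it decays at infinity. What remains is a contour around the cut $p=-is$, $v\sinh s\ge m$.

The two sides of the cut are parametrized by $\eta=\lambda-i\pi/2$ with $\lambda\in\mathbb R$. There $dp/E=d\theta=d\eta/(v\cos p)$, so $\theta=\vartheta(\lambda)-i\beta/4$. The integral becomes

$$2e^{-\beta\omega_j/4}\big(e^{-i\pi/4}I-S_xe^{i\pi/4}\bar I\big),$$

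with $I$ as in (13). Therefore

$$|\varphi_j(x)|^2=\frac{2m}{\pi L}\,e^{-\beta\omega_j/2}\big(|I|^2-S_x\operatorname{Im}I^2\big).\tag{A2}$$

Dividing by $f(\omega_j)$ gives the weight of the normalized right-wedge eigenvector at $x$. It replaces $e^{-\beta\omega_j/2}$ by the even function $2\cosh(\beta\omega_j/2)$.

Under $m\to-m$ these weights are preserved while $\omega_j\to-\omega_j$. Since $I(-\omega)=\overline{I(\omega)}$, formula (A2) holds for $m<0$ with $|m|$ in the prefactor and the sign of the last term reversed. Inserting it in (4) gives (12).

## Appendix B: Response function far from the horizon

We prove Theorem 3. Here $c_1,c_2,\dots$ are positive constants independent of $x$, $m$ and $\Delta$. With $y=mx$, Eq. (12) gives

$$x^d\bar G_x=\int dy\,\frac{2|y|}{\pi}\,x^{d-2}n(y/x)\,\frac{\pi}{\Delta L}\sum_{|\omega_j-\omega|\le\Delta}e^{-\beta\omega_j/2}\Big[|I|^2-S_x\operatorname{sgn}(y)\operatorname{Im}I^2\Big].\tag{B1}$$

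The number of terms in the sum differs from $\Delta L/\pi$ by at most one.

We first bound $I$. We have $\vartheta'\le1/v$ and $e^s\ge1+\sinh s$. Also, $(1+u/x)^{-x}$ decreases with $x$ for $u\ge0$. For $x\ge d+1$ it follows that

$$e^{-xs}\le(1+c_1|y|\cosh\lambda)^{-d-1},\qquad |I|\le c_2|y|^{-1/2}(1+|y|)^{-d}.\tag{B2}$$

*Part (i).* Fix a small $m_0>0$. For $|m|>m_0$ the function $s$ is bounded below, so $I$ is exponentially small in $x$. This region is negligible, since $n(m)\,dm$ is a probability measure and $1/\Delta\le\ln x$ for large $x$.

For $|m|\le m_0$ we have $\ln x=\ln(1/|m|)+\ln|y|\le c_3L\ln(2+|y|)$. Hence

$$\frac1{\Delta L}\le \frac{c_3\ln(2+|y|)}{\Delta\ln x}.$$

By (6) and (B2), the integrand of (B1) is bounded by a multiple of $|y|^{d-2}(1+|y|)^{-2d}\ln(2+|y|)$, which is integrable.

At fixed $y\ne0$ we have $\Delta L\to\infty$, $v\to1$, $\beta\to2\pi$, $\vartheta\to\lambda$ and $xs\to|y|\cosh\lambda$. By (B2) and dominated convergence, uniformly over the window,

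$$I\to\frac12\int d\lambda\,e^{(1/2-i\omega)\lambda-|y|\cosh\lambda}=K_{1/2-i\omega}(|y|).$$

The limit of the term containing $S_x$ is odd in $y$ and integrates to zero. Thus

$$x^d\bar G_x\to\frac{4n_d}{\pi}\,e^{-\pi\omega}\int_0^\infty dy\,y^{d-1}|K_{1/2+i\omega}(y)|^2 .$$

The last integral equals [18]

$$\frac{2^{d-3}}{\Gamma(d)}\,\Gamma\Big(\frac{d+1}2\Big)\Gamma\Big(\frac{d-1}2\Big)\Big|\Gamma\Big(\frac d2+i\omega\Big)\Big|^2 .$$

Equation (6) and the duplication formula now give (14).

*Part (ii).* Every eigenvalue satisfies $|\omega_j|\ge\pi/2L$. A sector contributes to the window around zero only if $\Delta L\ge\pi/2$. By the asymptotics of $L$, this requires $|m|\le c_4e^{-\pi/4\Delta}$, and hence

$$|y|\le c_4\,x^{1-\pi/4c}\to0 .$$

In these sectors, $\pi/\Delta L$ times the number of terms is at most 3. By (B2), the integrand of (B1) is bounded by a multiple of $|y|^{d-2}$. Its integral over a shrinking interval tends to zero. ∎

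## Appendix C: Finite-range Hamiltonians and elliptic functions

We prove Theorem 2 by contradiction. Assume (3), and decompose it into sectors of transverse momentum $\mathbf k_\perp$. Call a sector *gapped* if $H(k)=H_M(k,\mathbf k_\perp)$ is invertible for all real $k$. All but finitely many sectors are gapped.

In a gapped sector, $X=-i\partial_k$ acts on antiperiodic functions, $U=e^{ik}$, and

$$H_R=HX+D+V,$$

where $D(k)$ is a smooth matrix function and $V$ has finite rank. Thus $H_R$ is self-adjoint on the domain of $X$ and has compact resolvent. Both sides of (3) are strongly continuous in $\mathbf k_\perp$ on the gapped sectors, so (3) holds in each of them. Fix such a sector until Sec. C 4.

By Rellich's theorem [19], $H(k)=\sum_j\varepsilon_j(k)Q_j(k)$, with distinct real-analytic branches $\varepsilon_j$ and analytic, mutually orthogonal projectors $Q_j$. The branches may be permuted by $k\to k+2\pi$, and they cross at finitely many points per period.

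Let $\Phi^j_t$ be the flow of $\dot k=\varepsilon_j(k)$. Write $\alpha_t(O)=e^{itH_R}Oe^{-itH_R}$ and $U_t=\alpha_t(U)$.

### 1. Evolution of the lattice translation

The first lemma is an Egorov-type statement that allows for band crossings.

**Lemma 2.** *For real $t$, the operator $U_t$ differs by a compact operator from multiplication by $Z_t(k)=\sum_je^{i\Phi_t^j(k)}Q_j(k)$.*

*Proof.* For a smooth periodic matrix $Z(k)$ that commutes with $H(k)$,

$$i[H_R,Z]=HZ'+i[D,Z]+i[V,Z],\tag{C1}$$

and the last term is compact. Define $R_t=HZ_t'+i[D,Z_t]-\partial_tZ_t$. We have $Q_jQ_l'Q_j=0$ for all $j,l$, and $\partial_t\Phi^j_t=\varepsilon_j\partial_k\Phi_t^j$. Hence $Q_jR_tQ_j=0$ for every $j$.

Differentiating $\alpha_s(Z_{t-s})$ with respect to $s$ gives

$$U_t-Z_t=\int_0^t\alpha_s(R_{t-s})\,ds+\text{compact}.$$

The function $R_t$ is norm continuous and can be approximated by step functions of $t$. It therefore suffices to show that $\int\alpha_s(R)\,ds$, over a bounded interval, is compact for each fixed smooth $R$ with all $Q_jRQ_j=0$.

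Suppose first that $R$ vanishes near the crossings. Then $R=i[H,Y]$ for the smooth periodic matrix

$$Y=\sum_{j\ne l}\frac{Q_jRQ_l}{i(\varepsilon_j-\varepsilon_l)}.$$

The operator $X^{-1}$ is compact, and $i[H_R,YX^{-1}]=R+\text{compact}$. The integral equals the boundary values of $\alpha_s(YX^{-1})$ plus a compact operator, so it is compact.

For general $R$, choose a smooth periodic cutoff $0\le\chi\le1$, equal to one near the crossings, with mean $\langle\chi^2\rangle\le\delta$. The previous case applies to $(1-\chi^2)R$.

For the remainder, choose a periodic $g$ with $g'=\chi^2-\langle\chi^2\rangle$ and $\|g\|_\infty=O(\delta)$. By (C1),

$$i[H_R,gH^{-1}]=\chi^2+O(\delta).$$

Integrating gives $\|\int\alpha_s(\chi^2)\,ds\|=O(\delta)$. By the Cauchy-Schwarz inequality, $\|\int\alpha_s(\chi R\chi)\,ds\|=O(\delta)$ as well. So $\int\alpha_s(R)\,ds$ is a norm limit of compact operators. ∎

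### 2. Continuation to imaginary time

The next lemma is a lattice version of the argument in Ref. [15].

**Lemma 3.** *On $\operatorname{Ran}P_-$, the function $U_t$ extends norm continuously to the strip $-\beta/2\le\operatorname{Im}t\le0$. It is analytic inside the strip and unitary on both edges.*

*Proof.* Write $f=f(H_R)$. Equation (3) gives $P_-\Pi P_-=fP_-$ and $P_+\Pi P_+=(1-f)P_+$. Since $\Pi^2=\Pi$ and $f(1-f)$ has no kernel, polar decomposition gives

$$P_+\Pi P_-=W\sqrt{f(1-f)} .$$

Here $W:\operatorname{Ran}P_-\to\operatorname{Ran}P_+$ is unitary and commutes with $H_R$.

Let $\varphi,\varphi'\in\operatorname{Ran}P_-$ be eigenvectors of $H_R$ with eigenvalues $\omega,\omega'$. For any $u=\Pi u$, the $P_-$ component of this equation reads $(1-f)P_-u=\sqrt{f(1-f)}\,W^\dagger P_+u$. Hence

$$\langle\varphi',P_-u\rangle=e^{-\beta\omega'/2}\langle\varphi',W^\dagger P_+u\rangle .\tag{C2}$$

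The vector $u_0=\Pi\varphi/f(\omega)$ has $P_-u_0=\varphi$ and $P_+u_0=e^{\beta\omega/2}W\varphi$. The shift $U$ preserves the right wedge and commutes with $P_\pm$. Applying (C2) to $u=Uu_0$ gives

$$e^{\beta(\omega'-\omega)/2}\langle\varphi',U\varphi\rangle=\langle\varphi',W^\dagger UW\varphi\rangle .$$

Now $\langle\varphi',U_t\varphi\rangle=e^{it(\omega'-\omega)}\langle\varphi',U\varphi\rangle$. Between finite combinations of eigenvectors, the matrix elements of $U_t$ are therefore entire, bounded in the strip, and satisfy

$$U_{t-i\beta/2}=W^\dagger U_tW\qquad(t\in\mathbb R).$$

On both edges $\|U_t\|=1$ and $\|\partial_tU_t\|\le\|[H_R,U]\|<\infty$. The three-lines theorem extends both bounds to the whole strip. This gives a bounded, Lipschitz and analytic operator function. ∎

### 3. Elliptic trajectories

Let $\mathcal A$ be the algebra of operators on $\operatorname{Ran}P_-$ of the form

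$$\sum_{\varepsilon_j<0}z_j(k)Q_j(k)+\text{compact},$$

with continuous $z_j$ and a $2\pi$-periodic sum. The norm of such an operator modulo compacts is $\max_j\sup_k|z_j(k)|$. Hence $\mathcal A$ is norm closed, and each evaluation $z_j(k)$ is a continuous $*$-homomorphism $\mathcal A\to\mathbb C$.

By Lemma 2, $U_t\in\mathcal A$ for real $t$. A bounded functional that vanishes on $\mathcal A$ gives, by Lemma 3, a function analytic in the strip and zero on its real edge. That function vanishes identically. By the Hahn-Banach theorem, $U_t\in\mathcal A$ throughout the strip.

Evaluating at $(j,k)$, we find that

$$z(t)=e^{i\Phi^j_t(k)}$$

extends analytically to the strip, continuously up to its edges, with $|z|=1$ on both edges. Schwarz reflection in the two edges makes $z$ meromorphic on $\mathbb C$ with period $i\beta$. It is nonconstant, and it also has the real period

$$L_j=\int_0^{2\pi N!}\frac{dk}{|\varepsilon_j(k)|}.$$

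Thus $z$ is elliptic. The same holds for the positive bands, because (3) and the form (11) are preserved under $(H_M,H_R)\to(-H_M,-H_R)$.

### 4. Counting the periods

Choose a node $(k^0,\mathbf k_\perp^0)$, and consider the sectors $\mathbf k_\perp^0+q\,\mathbf e_2$. They are gapped for small $q>0$.

On this line $H_M$ is a Laurent polynomial $H(z,w)$ in $z=e^{ik}$ and $w=e^{iq}$. **This is where finite range is essential.** Let $\mathbb F$ be the countable field generated over $\mathbb Q$ by $i$, $\pi$, $\beta$ and the entries of the coefficients of $H(z,w)$. Let $\mathbb F_w$ be the algebraic closure of $\mathbb F(w)$ in $\mathbb C$.

Fix $q$ and a band $j$, and let $\Lambda$ be the full period lattice of $z(t)$. The map $t\mapsto(z,\varepsilon)=(z,\dot z/iz)$ sends $\mathbb C/\Lambda$ to an irreducible component of the curve

$$\det[H(z,w)-\varepsilon]=0 .$$

This map is birational. Indeed, a generic point of the component determines a unique local solution of $\dot z=iz\,\varepsilon(z)$, so two of its preimages differ by a period.

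The component and the regular differential $dt=dz/(iz\varepsilon)$ are defined over $\mathbb F_w$. A genus-one curve with a nonzero regular differential, over an algebraically closed subfield of $\mathbb C$, has over that field a model $\mathsf y^2=4\mathsf x^3-g_2\mathsf x-g_3$ in which the differential is $d\mathsf x/\mathsf y$. The coefficients are the invariants of its period lattice [20]. Hence $g_2(\Lambda),g_3(\Lambda)\in\mathbb F_w$.

Since $i\beta\in\Lambda$, we can write $\Lambda=\omega_1(\mathbb Z+\tau\mathbb Z)$, where $\omega_1=i\beta/\nu$ for a positive integer $\nu$, and $\operatorname{Im}\tau>0$. In terms of the Eisenstein series,

$$g_2=\frac1{12}\Big(\frac{2\pi}{\omega_1}\Big)^4\mathsf E_4(\tau),\qquad g_3=\frac1{216}\Big(\frac{2\pi}{\omega_1}\Big)^6\mathsf E_6(\tau).$$

So $\mathsf E_4(\tau)$ and $\mathsf E_6(\tau)$ both lie in $\mathbb F_w$, whose transcendence degree over $\mathbb F$ is at most one. They must satisfy a nonzero polynomial relation over $\mathbb F$.

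As functions, $\mathsf E_4$ and $\mathsf E_6$ are algebraically independent over $\mathbb C$ [21]. Each of the countably many polynomial relations over $\mathbb F$ therefore holds only at isolated $\tau$. It follows that $\tau$, and with it $L_j\in\Lambda$, belongs to a countable set that does not depend on $q$.

The same is then true of

$$\mathcal L(q)=\int_0^{2\pi}dk\,\operatorname{Tr}|H|^{-1}=\frac1{N!}\sum_jL_j\operatorname{rank}Q_j .$$

This function is continuous for small $q>0$, so it is constant there.

However, $H$ is Lipschitz and singular at the node. It has an eigenvalue of modulus at most $c_0(|k-k^0|+q)$, for some constant $c_0$. Thus $\mathcal L(q)\ge c_0^{-1}\ln(1/q)\to\infty$ as $q\to0$. This contradiction proves Theorem 2. ∎
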